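\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\title{A Short Proof of Existence and Uniqueness for the Unregularised
Hibler Momentum Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\bfw}{\boldsymbol{w}}
\newcommand{\bfy}{\boldsymbol{y}}
\newcommand{\bfz}{\boldsymbol{z}}
\newcommand{\bfb}{\boldsymbol{b}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\bfe}{\boldsymbol{e}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bfR}{\boldsymbol{R}}
\newcommand{\bfsigma}{\boldsymbol{\sigma}}
\newcommand{\bftau}{\boldsymbol{\tau}}
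\newcommand{\bfxi}{\boldsymbol{\xi}}
\newcommand{\bfphi}{\boldsymbol{\phi}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\:\mathrm{d}}
\renewcommand\div{\operatorname{div}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schneider's existence and uniqueness theorem for the
unregularised Hibler momentum equation with possibly vanishing ice mass and
ice strength. The ocean drag leaves a cubic remainder in the time-discrete
variational inequality, and we keep this remainder in the limit. Uniqueness
then follows by adding two inequalities at one test function, which comes from
the minimax theorem and a time mollification. Neither a boundary
representation of the dissipation nor a Minty perturbation is needed. The
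argument also gives strong convergence of the Rothe approximations in the
uniqueness case, and it extends to a class of time-dependent strengths that
contains all strictly positive continuous ones.
\end{abstract}

\section{Introduction}
In Hibler's model \cite{H79}, sea ice is a two-dimensional continuum whose
stress is confined to an ellipsoid scaled by the ice strength. Without
regularisation the stress is a multivalued function of the strain rate, and in
open water both the strength and the ice mass vanish.

For regularised stresses, strong solutions of coupled models are constructed
in \cite{BDHH22,LTT22,B25}, and global weak solutions of the momentum equation
in \cite{DD25}. For the unregularised momentum equation, Denk, Gmeineder and
Hieber \cite{DGH25} obtained energy-driven solutions with constant mass.
Kukavica and Lin \cite{KL26} obtained local regular solutions on the torus for
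constant coefficients and nowhere vanishing strain rate.

Schneider \cite[Theorem 7.3]{S26} admits a prescribed mass and strength that
depend on time and may vanish. He shows that the weak limits of a Rothe scheme
are weak solutions satisfying an energy estimate, and that there is only one
weak solution if the strength is constant in time. We know of no other proof
of this theorem. In this work we prove it, with the same hypotheses, scheme
and constants, by a shorter route. There are three simplifications.

The first concerns uniqueness. Weak solutions are defined by an inequality
$\E(\bfu,\bfv)\geq0$ for all test functions $\bfv$, where $\E$ is concave in
$\bfu$. Along a subsequence with weak limit $\bfu$, the Rothe approximations
$\bar\bfu_k$ satisfy the stronger inequality
\begin{align*}
    \gamma\limsup_{k\to0}\Vert\bar\bfu_k-\bfv\Vert_{L^3}^3\leq\E(\bfu,\bfv)
\end{align*}
with $\gamma>0$. We add the inequality of any other weak solution and choose
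$\bfv$ near the midpoint of the two. In \cite{S26} the left-hand side is
discarded, and strict monotonicity has to be regained later through the
convexity of the time term and a Minty perturbation \cite[Lemma 7.6]{S26}.
That step disappears.

The second concerns the test function. One application of the minimax theorem
approximates a field of finite dissipation up to an error $O(h)$, and this is
accurate enough for a time mollification at the same scale $h$. It replaces
the polar set computation, the biconjugation and the diagonal construction in
\cite[Lemmas 7.4 and 7.5]{S26}.

The third is that the dissipation has to be computed only for fields that
vanish on the Dirichlet boundary. For these, a truncation and a mollification
suffice. We do without the regularised stress, the relaxed boundary term, the
space-time representation and the slicing argument of
\cite[Lemmas 4.2, 4.3, 7.2(c) and 9.1--9.3]{S26}.

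Several ideas are taken from earlier work. The formulation, the scheme, the
weighted energy estimate and the plan of testing with a mollified
approximation of the midpoint are those of \cite{S26}. The midpoint device is
classical for parabolic variational inequalities \cite{L69,Br72}, and the
exponential mollification is the one in \cite{La81,E25}. Comparing the limit
of a scheme with an arbitrary solution is in the spirit of B\'enilan's
uniqueness theorem for integral solutions \cite{Be72}. Duality for functionals
of linear growth is developed in \cite{TS80,KS22,GM22} and, for vanishing
weights, in \cite{HHP18}.

No result of \cite{S26} is assumed. Beyond standard facts on Lebesgue and
Sobolev spaces we use two classical theorems, the minimax theorem and the
existence theorem for monotone variational inequalities. Both are stated where
they are applied.

\section{Model}
Let $Q_T:=(0,T)\times\Omega$ with $\Omega\subset\mathbb R^2$, let $\mathbb S$
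be the space of symmetric $2\times2$ matrices with the Frobenius norm, and let
$\varepsilon(\bfu)$ be the symmetric gradient. The velocity $\bfu$ and the
stress $\bfsigma$ formally satisfy
\begin{align*}
    &m\partial_t\bfu+mf_c\bfe_3\times\bfu+c_o|\bfu-\bfu_o|(\bfu-\bfu_o)
      =\div\bfsigma+\bff,\\
    &\bfsigma\in P\K,\qquad
      \bfsigma:\varepsilon(\bfu)=\max_{\bftau\in P\K}\bftau:\varepsilon(\bfu)
\end{align*}
in $Q_T$, with $\bfu=0$ on $\Gamma_D$, $\bfsigma\nu=0$ on $\Gamma_N$ and
$\bfu(0)=\bfu_0$. The data are the mass $m$, the strength $P$, the Coriolis
parameter $f_c$, the drag coefficient $c_o$, the ocean velocity $\bfu_o$ and
the force $\bff$. Here $\bfe_3\times\bfu=(-u_2,u_1)$, and
\begin{align*}
    \K:=\{\bftau\in\mathbb S:(\tr\bftau+1)^2+2e^2|\dev\bftau|^2\leq1\},
    \qquad e=2,
\end{align*}
where $\dev\bftau$ is the trace-free part of $\bftau$.

The set $\K$ is a solid ellipsoid containing $0$, so $q_1\K\subseteq q_2\K$
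for $0\leq q_1\leq q_2$. Its support function
\begin{align*}
    D(\bfxi):=\max_{\bftau\in\K}\bftau:\bfxi
\end{align*}
is non-negative, sublinear and Lipschitz continuous. For $\bfxi\neq0$ the
maximiser $\bfsigma_*(\bfxi)$ is unique and depends continuously on $\bfxi$.
With $\bfsigma_*(0):=0$ we obtain a Borel map $\bfsigma_*:\mathbb S\to\K$ such
that $\bfsigma_*(\bfxi):\bfxi=D(\bfxi)$.

\section{Assumptions}
The following hypotheses are in force throughout.
\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
    \item[(A1)] $\Omega$ is a bounded Lipschitz domain. The sets
    $\Gamma_D,\Gamma_N\subset\partial\Omega$ are disjoint and relatively open,
    and they cover $\partial\Omega$ up to an $\mathcal H^1$-null set. Either
    may be empty.
    \item[(A2)] $0\leq P\in C(\overline{Q_T})$.
    \item[(A3)] $0\leq m\in L^\infty(Q_T)$, $\partial_tm\in L^3(Q_T)$ and
    $(\partial_tm)^+\leq\lambda(t)m$ a.e., for a fixed
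    $0\leq\lambda\in L^1(0,T)$.
    \item[(A4)] $c_o>0$, $f_c\in L^\infty(\Omega)$, $\bff\in L^{3/2}(Q_T)^2$,
    $\bfu_o\in L^3(Q_T)^2$ and $\sqrt{m(0)}\,\bfu_0\in L^2(\Omega)^2$.
\end{enumerate}
\end{assumption}
Note that (A3) gives $m\in C([0,T];L^3(\Omega))$. We introduce
\begin{align*}
    \rho(t):=\exp\Big(-\int_0^t\lambda\dd s\Big),\qquad
    a:=\rho m,\qquad \hat P:=\rho P,
\end{align*}
and $\Vert\bfv\Vert_{a(t)}^2:=\int_\Omega a(t)|\bfv|^2\dd x$. Since
$\partial_ta=\rho(\partial_tm-\lambda m)\leq0$, we have
\begin{align}\label{eq:a}
    0\leq a(t)\leq a(s)\quad\text{a.e.\ in }\Omega,\qquad 0\leq s\leq t\leq T.
\end{align}
The function spaces are
\begin{align*}
    V:=L^3(\Omega)^2,\quad
    X:=\{\bfv\in W^{1,3}(\Omega)^2:\bfv_{|\Gamma_D}=0\},\quad
    Y:=C^1([0,T];X).
\end{align*}
We write $\langle\cdot,\cdot\rangle$ for the integral pairing on $\Omega$ and
$\Vert\cdot\Vert_p$ for the norm of $L^p(Q_T)$.

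The Coriolis and drag terms form the operator
\begin{align*}
    \B(t;\bfv):=m(t)f_c\bfe_3\times\bfv+c_o|\bfv-\bfu_o(t)|(\bfv-\bfu_o(t)).
\end{align*}
For $p,r\in\mathbb R^2$ we have $\big||p|p-|r|r\big|\leq(|p|+|r|)|p-r|$, so
$\bfv\mapsto|\bfv|\bfv$ is bounded and continuous from $L^3$ to $L^{3/2}$.
Moreover,
\begin{align*}
    (|p|p-|r|r)\cdot(p-r)
    =\tfrac12(|p|+|r|)\big(|p-r|^2+(|p|-|r|)^2\big)\geq\tfrac12|p-r|^3.
\end{align*}
As the Coriolis term is skew-symmetric, it follows that
\begin{align}\label{eq:mon}
    \langle\B(t;\bfv)-\B(t;\bfw),\bfv-\bfw\rangle
    \geq\frac{c_o}{2}\Vert\bfv-\bfw\Vert_V^3,\qquad\bfv,\bfw\in V.
\end{align}

\section{Dissipation function}
\begin{definition}
For $0\leq q\in C(\bar\Omega)$, let $\Sigma[q]$ consist of all
$\bftau\in L^\infty(\Omega;\mathbb S)$ with $\bftau\in q\K$ a.e.,
$\div\bftau\in V^*$ and
\begin{align}\label{eq:green}
    \int_\Omega\bftau:\varepsilon(\bfphi)\dd x=-\langle\div\bftau,\bfphi\rangle
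\end{align}
for all $\bfphi\in C^1(\bar\Omega)^2$ vanishing on $\Gamma_D$. For
$0\leq q\in C(\overline{Q_T})$, let $\Sigma_{Q_T}[q]$ consist of all
$\bftau\in L^\infty(Q_T;\mathbb S)$ with $\bftau(t)\in\Sigma[q(t)]$ for a.e.\
$t$ and $\div\bftau\in L^{3/2}(Q_T)^2$. The corresponding dissipations are
\begin{align*}
    \D[q](\bfv)&:=\sup_{\bftau\in\Sigma[q]}-\langle\div\bftau,\bfv\rangle,
       &&\bfv\in V,\\
    \D_{Q_T}[q](\bfw)&:=\sup_{\bftau\in\Sigma_{Q_T}[q]}
       -\int_{Q_T}\div\bftau\cdot\bfw\dd x\dd t,&&\bfw\in L^3(Q_T)^2.
\end{align*}
\end{definition}
Condition \eqref{eq:green} is the weak form of $\bftau\nu=0$ on $\Gamma_N$.
Both functionals are suprema of continuous linear forms, among them the zero
form. Hence they are non-negative, convex and weakly lower semicontinuous, and
they vanish at $0$. They are also increasing and positively homogeneous in
$q$, so that
\begin{align}\label{eq:compare}
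    \rho(T)\D_{Q_T}[P]\leq\D_{Q_T}[\hat P]\leq\D_{Q_T}[P].
\end{align}

\begin{lemma}\label{lem:rep}
For $0\leq q\in C(\bar\Omega)$ and $\bfv\in X$ we have
$\D[q](\bfv)=\int_\Omega qD(\varepsilon(\bfv))\dd x$.
\end{lemma}
\begin{proof}
Let $\varphi_r$ be a standard mollifier supported in $B_r(0)$.

``$\leq$'': Extend $\bfv$ to $W^{1,3}(\mathbb R^2)^2$. Since $3>2$, the
extension is continuous, and it vanishes on $\bar\Gamma_D$. The truncated
components $\operatorname{sgn}(v_i)(|v_i|-\delta)^+$ vanish near
$\bar\Gamma_D$ and converge to $v_i$ in $W^{1,3}$ as $\delta\to0$. Mollifying
them, we see that \eqref{eq:green} holds for $\bfphi=\bfv$ and every
$\bftau\in\Sigma[q]$. Now use
$\bftau:\varepsilon(\bfv)\leq qD(\varepsilon(\bfv))$.

``$\geq$'': Extend $q$ and $\bfsigma:=\bfsigma_*(\varepsilon(\bfv))$ by zero
outside $\Omega$, and set
\begin{align*}
    q_r(y):=\inf_{|x-y|<2r}q(x),\qquad\bftau_r:=\varphi_r*(q_r\bfsigma).
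\end{align*}
The function $q_r$ is upper semicontinuous and vanishes at distance less than
$2r$ from $\mathbb R^2\setminus\Omega$, so
$\bftau_r\in C_c^\infty(\Omega;\mathbb S)$. Each value $\bftau_r(x)$ is an
average of elements $q_r(y)\bfsigma(y)$ of the closed convex set $q(x)\K$.
Thus $\bftau_r\in\Sigma[q]$. Since $q_r\to q$ pointwise and boundedly,
$\bftau_r\to q\bfsigma$ in $L^{3/2}$, and
\begin{align*}
    \D[q](\bfv)\geq\int_\Omega\bftau_r:\varepsilon(\bfv)\dd x
    \rightarrow\int_\Omega qD(\varepsilon(\bfv))\dd x.&\qedhere
\end{align*}
\end{proof}

Consequently, for $\bfv\in Y$,
\begin{align}\label{eq:F}
    F(\bfv):=\int_0^T\rho(t)\D[P(t)](\bfv(t))\dd t
    =\int_{Q_T}\hat PD(\varepsilon(\bfv))\dd x\dd t.
\end{align}

The next lemma rests on the minimax theorem \cite[Theorem 2]{F53} in the
following form. Let $S$ be a non-empty compact convex subset of a Hausdorff
topological vector space, and let $Y$ be a vector space. If
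$L:Y\times S\to\mathbb R$ is convex in the first argument, and concave and
upper semicontinuous in the second, then $\inf_Y\max_SL=\sup_S\inf_YL$.

\begin{lemma}\label{lem:minimax}
For $\bfw\in L^3(Q_T)^2$ and $h>0$ we have
\begin{align*}
    \inf_{\bfy\in Y}\Big(F(\bfy)+\frac1h\Vert\bfy-\bfw\Vert_3\Big)
    \leq\D_{Q_T}[\hat P](\bfw).
\end{align*}
\end{lemma}
\begin{proof}
The set $S:=\{\bftau\in L^2(Q_T;\mathbb S):\bftau\in\hat P\K\text{ a.e.}\}$ is
bounded, closed and convex, hence weakly compact. Put
\begin{align*}
    L(\bfy,\bftau):=\int_{Q_T}\bftau:\varepsilon(\bfy)\dd x\dd t
    +\frac1h\Vert\bfy-\bfw\Vert_3.
\end{align*}
The maximum over $S$ is attained at $\hat P\bfsigma_*(\varepsilon(\bfy))$, so
the left-hand side of the claim is $\inf_Y\max_SL=\sup_S\inf_YL$.

Fix $\bftau\in S$ with $\inf_YL(\cdot,\bftau)>-\infty$. Replacing $\bfy$ by
$s\bfy$ and letting $s\to\pm\infty$ shows that
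$|\int_{Q_T}\bftau:\varepsilon(\bfy)\dd x\dd t|\leq\Vert\bfy\Vert_3/h$. As $Y$
is dense in $L^3(Q_T)^2$, there is $\bfz\in L^{3/2}(Q_T)^2$ with
\begin{align*}
    \int_{Q_T}\bftau:\varepsilon(\bfy)\dd x\dd t
    =\int_{Q_T}\bfz\cdot\bfy\dd x\dd t\qquad\text{for all }\bfy\in Y.
\end{align*}
Take $\bfy=\psi(t)\bfphi(x)$ with $\psi\in C^1([0,T])$ and $\bfphi$ in a
countable dense subset of $X$. For a.e.\ $t$ we obtain
$\int_\Omega\bftau(t):\varepsilon(\bfphi)\dd x=\langle\bfz(t),\bfphi\rangle$
for all $\bfphi\in X$. Hence $\div\bftau=-\bfz$ and
$\bftau\in\Sigma_{Q_T}[\hat P]$. Letting $\bfy\to\bfw$ in $L^3(Q_T)^2$ gives
\begin{align*}
    \inf_YL(\cdot,\bftau)\leq\int_{Q_T}\bfz\cdot\bfw\dd x\dd t
    \leq\D_{Q_T}[\hat P](\bfw).&\qedhere
\end{align*}
\end{proof}

\section{The time-discrete problem}
Let $k=T/N$, $t_n:=nk$ and $I_n:=(t_{n-1},t_n]$. Denote by $\bff^n$ and
$\bfu_o^n$ the means of $\bff$ and $\bfu_o$ over $I_n$, and set
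\begin{align*}
    m^n:=m(t_n),\qquad\rho_n:=\rho(t_n),\qquad
    P^n:=\rho_n^{-1}\max_{t\in\bar I_n}\hat P(t)\in C(\bar\Omega).
\end{align*}
A bar marks the step function with the given values on the intervals $I_n$.
As $k\to0$,
\begin{align}\label{eq:data}
    \begin{split}
    &\Vert\bar\bff_k-\bff\Vert_{3/2}+\Vert\bar\bfu_{o,k}-\bfu_o\Vert_3
      +\Vert\bar m_k-m\Vert_3\rightarrow0,\\
    &\bar\rho_k\rightarrow\rho\quad\text{and}\quad
      \bar\rho_k\bar P_k\rightarrow\hat P\quad\text{uniformly}.
    \end{split}
\end{align}
Let $\B^n$ be the operator $\B$ with $m^n,\bfu_o^n$ in place of
$m(t),\bfu_o(t)$. It also satisfies \eqref{eq:mon}. Starting from
$\bfu^0:=\bfu_0$, the scheme determines $\bfu^n\in V$ by
\begin{align}\label{eq:vi}
    \D[P^n](\bfu^n)\leq\D[P^n](\bfv)+
    \Big\langle\frac{m^n}{k}(\bfu^n-\bfu^{n-1})+\B^n(\bfu^n)-\bff^n,
    \bfv-\bfu^n\Big\rangle
\end{align}
for all $\bfv\in V$.

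\subsection{Existence and uniqueness}
We use \cite[Chapter II, Theorem 3.1]{ET99}. Let $V$ be a separable reflexive
Banach space, and let $\Phi:V\to[0,\infty]$ be convex and lower semicontinuous
with $\Phi(0)=0$. Let $\mathcal A:V\to V^*$ be bounded, continuous and
monotone, with $\langle\mathcal A\bfv,\bfv\rangle/\Vert\bfv\Vert_V\to\infty$ as
$\Vert\bfv\Vert_V\to\infty$. Then some $\bfu\in V$ satisfies
$\Phi(\bfu)\leq\Phi(\bfv)+\langle\mathcal A\bfu,\bfv-\bfu\rangle$ for all
$\bfv\in V$.

We take $\Phi=\D[P^n]$ and
$\mathcal A\bfv=m^n(\bfv-\bfu^{n-1})/k+\B^n(\bfv)-\bff^n$. Here
$m^n\bfu^{n-1}\in L^2\subset V^*$, for $n=1$ by \eqref{eq:a} and (A4). By
\eqref{eq:mon},
$\langle\mathcal A\bfv-\mathcal A\bfw,\bfv-\bfw\rangle\geq
\frac{c_o}{2}\Vert\bfv-\bfw\Vert_V^3$. This gives monotonicity and, with
$\bfw=0$, coercivity. Hence \eqref{eq:vi} has a solution, and $\bfv=0$ shows
that its dissipation is finite. Testing the inequalities of two solutions with
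each other shows that it is unique.

\subsection{Discrete energy estimate}
If $\bftau\in\Sigma_{Q_T}[\hat P]$, then $\bftau(t)/\rho_n\in\Sigma[P^n]$ for
a.e.\ $t\in I_n$, because $\hat P(t)\leq\rho_nP^n$. Therefore
\begin{align}\label{eq:lower}
    \D_{Q_T}[\hat P](\bar\bfu_k)\leq\sum_{n=1}^Nk\rho_n\D[P^n](\bfu^n).
\end{align}
The following inequality yields both the energy estimate and the weak
formulation.

\begin{lemma}\label{lem:discrete}
Let $\bfv\in Y$, $\bfv^n:=\bfv(t_n)$, $d_k\bfv^n:=(\bfv^n-\bfv^{n-1})/k$ and
$\bfw^n:=\bfv^n-\bfu^n$. For $1\leq j\leq N$,
\begin{align*}
    &\frac12\Vert\bfw^j\Vert_{a(t_j)}^2+\sum_{n=1}^jk\rho_n\D[P^n](\bfu^n)
    \leq\frac12\Vert\bfv(0)-\bfu_0\Vert_{a(0)}^2\\
    &\qquad+\sum_{n=1}^jk\rho_n\Big(
    \langle m^nd_k\bfv^n+\B^n(\bfu^n)-\bff^n,\bfw^n\rangle
    +\D[P^n](\bfv^n)\Big).
\end{align*}
\end{lemma}
\begin{proof}
Test \eqref{eq:vi} with $\bfv^n$, multiply by $k\rho_n$ and insert
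$\bfu^n-\bfu^{n-1}=kd_k\bfv^n-(\bfw^n-\bfw^{n-1})$. By Young's inequality and
\eqref{eq:a},
\begin{align*}
    \langle a(t_n)(\bfw^n-\bfw^{n-1}),\bfw^n\rangle
    \geq\frac12\Vert\bfw^n\Vert_{a(t_n)}^2
    -\frac12\Vert\bfw^{n-1}\Vert_{a(t_{n-1})}^2.
\end{align*}
Summation over $n$ gives the claim.
\end{proof}

\section{Main result}
For $\bfv\in Y$ let
$\bfR(\bfv):=\rho\,(m\partial_t\bfv+\B(\cdot;\bfv)-\bff)\in L^{3/2}(Q_T)^2$.
For $\bfw\in L^3(Q_T)^2$ and with $F$ from \eqref{eq:F}, we set
\begin{align*}
    \E(\bfw,\bfv):={}&\frac12\Vert\bfv(0)-\bfu_0\Vert_{a(0)}^2
    +\int_{Q_T}\bfR(\bfv)\cdot(\bfv-\bfw)\dd x\dd t\\
    &+F(\bfv)-\D_{Q_T}[\hat P](\bfw).
\end{align*}
This expression is concave in $\bfw$. In this notation,
\cite[Definition 7.1]{S26} reads as follows.

\begin{definition}
A weak solution is a field $\bfu\in L^3(Q_T)^2$ such that
$\sqrt m\,\bfu\in L^\infty(0,T;L^2)$, $\D_{Q_T}[P](\bfu)<\infty$ and
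$\E(\bfu,\bfv)\geq0$ for all $\bfv\in Y$.
\end{definition}

\begin{theorem}\label{th:main}
Let Assumption \ref{ass} hold.
\begin{enumerate}
    \item[(a)] The sequence $(\bar\bfu_k)_k$ has a weakly convergent
    subsequence in $L^3(Q_T)^2$. The limit $\bfu$ of any such subsequence is a
    weak solution, and
    \begin{align*}
        \esssup_{t\in(0,T)}\frac12\Vert\sqrt{m(t)}\bfu(t)\Vert_{L^2}^2
        +\frac{c_o}{3}\Vert\bfu-\bfu_o\Vert_3^3+\D_{Q_T}[P](\bfu)\\
        \leq2\exp(\Vert\lambda\Vert_{L^1})
        \Big(\frac12\Vert\sqrt{m(0)}\bfu_0\Vert_{L^2}^2+\int_0^Tg\dd t\Big),
    \end{align*}
    where
    $g:=\frac{4c_o}{3}\Vert\bfu_o\Vert_V^3
    +\frac{2}{3\sqrt{c_o}}\Vert\bff\Vert_{V^*}^{3/2}
    +\Vert\bff\Vert_{V^*}\Vert\bfu_o\Vert_V$.
    \item[(b)] If $P$ does not depend on time, there is exactly one weak
    solution $\bfu$. Moreover, the whole sequence $(\bar\bfu_k)_k$ converges
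    to $\bfu$ strongly in $L^3(Q_T)^2$.
\end{enumerate}
\end{theorem}
Apart from the strong convergence, this is \cite[Theorem 7.3]{S26}.

\subsection{Proof of (a)}
\begin{proof}
Step 1: Energy estimate. Define $g^n$ like $g$, with $\bff^n$ and $\bfu_o^n$,
and put $\bfd:=\bfu^n-\bfu_o^n$. The Young inequalities
$|\bfd|^2|\bfu_o^n|\leq\frac13|\bfd|^3+\frac43|\bfu_o^n|^3$ and
$|\bff^n||\bfd|\leq\frac{c_o}{3}|\bfd|^3+\frac{2}{3\sqrt{c_o}}|\bff^n|^{3/2}$
give
\begin{align*}
    \langle\B^n(\bfu^n)-\bff^n,\bfu^n\rangle
    =\langle c_o|\bfd|\bfd-\bff^n,\bfd+\bfu_o^n\rangle
    \geq\frac{c_o}{3}\Vert\bfd\Vert_V^3-g^n.
\end{align*}
Hence Lemma \ref{lem:discrete} with $\bfv=0$ yields, for every $j$,
\begin{align*}
    \frac12\Vert\bfu^j\Vert_{a(t_j)}^2+\sum_{n=1}^jk\rho_n
    \Big(\frac{c_o}{3}\Vert\bfu^n-\bfu_o^n\Vert_V^3+\D[P^n](\bfu^n)\Big)
    \leq C_k,
\end{align*}
where $C_k:=\frac12\Vert\bfu_0\Vert_{a(0)}^2+\sum_{n=1}^Nkg^n$. We maximise
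the first term over $j$ and take $j=N$ in the sum. With $\rho_n\geq\rho(T)$,
\eqref{eq:lower} and \eqref{eq:compare}, this gives
\begin{align}\label{eq:energy}
    \frac12\Vert\sqrt{\bar m_k}\bar\bfu_k\Vert_{L^\infty(0,T;L^2)}^2
    +\frac{c_o}{3}\Vert\bar\bfu_k-\bar\bfu_{o,k}\Vert_3^3
    +\D_{Q_T}[P](\bar\bfu_k)\leq\frac{2C_k}{\rho(T)}.
\end{align}
By \eqref{eq:data}, $\sum_nkg^n\to\int_0^Tg\dd t$, so the right-hand side
tends to the bound in (a). In particular $(\bar\bfu_k)_k$ is bounded in
$L^3(Q_T)^2$.

Consider any subsequence with $\bar\bfu_k\rightharpoonup\bfu$. Since
$\sqrt{\bar m_k}\to\sqrt m$ in $L^6(Q_T)$, we have
$\sqrt{\bar m_k}\bar\bfu_k\rightharpoonup\sqrt m\,\bfu$ in $L^2(Q_T)^2$, where
the balls of $L^\infty(0,T;L^2)$ are closed and convex. Thus all three terms
on the left of \eqref{eq:energy} are lower semicontinuous along the
subsequence. This proves the energy estimate, and with it the two finiteness
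conditions for a weak solution.

Step 2: The inequality with remainder. Let $\bfv\in Y$ and
$\gamma:=\rho(T)c_o/2$. By \eqref{eq:mon},
\begin{align*}
    \rho_n\langle\B^n(\bfu^n),\bfw^n\rangle
    \leq\rho_n\langle\B^n(\bfv^n),\bfw^n\rangle-\gamma\Vert\bfw^n\Vert_V^3.
\end{align*}
Insert this into Lemma \ref{lem:discrete} with $j=N$, and use \eqref{eq:lower}
and Lemma \ref{lem:rep}. With
$\bfR^n:=\rho_n(m^nd_k\bfv^n+\B^n(\bfv^n)-\bff^n)$ we obtain
\begin{align*}
    &\gamma\Vert\bar\bfv_k-\bar\bfu_k\Vert_3^3+\D_{Q_T}[\hat P](\bar\bfu_k)
    \leq\frac12\Vert\bfv(0)-\bfu_0\Vert_{a(0)}^2\\
    &\qquad+\int_{Q_T}\bar\bfR_k\cdot(\bar\bfv_k-\bar\bfu_k)\dd x\dd t
    +\int_{Q_T}\bar\rho_k\bar P_kD(\varepsilon(\bar\bfv_k))\dd x\dd t.
\end{align*}
The step functions with values $\bfv^n$ and $d_k\bfv^n$ converge to $\bfv$ and
$\partial_t\bfv$ in $L^\infty(0,T;X)$. Together with \eqref{eq:data}, this
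shows that $\bar\bfR_k\to\bfR(\bfv)$ strongly in $L^{3/2}(Q_T)^2$ and that the
last integral tends to $F(\bfv)$. By the weak lower semicontinuity of
$\D_{Q_T}[\hat P]$ we conclude that, along the subsequence,
\begin{align}\label{eq:key}
    \gamma\limsup_{k\to0}\Vert\bar\bfu_k-\bfv\Vert_3^3\leq\E(\bfu,\bfv)
    \qquad\text{for all }\bfv\in Y.
\end{align}
In particular $\E(\bfu,\bfv)\geq0$, so $\bfu$ is a weak solution.
\end{proof}

\subsection{Proof of (b)}
\begin{lemma}\label{lem:test}
Let $P$ be independent of time, and let $\bfw\in L^3(Q_T)^2$ satisfy
$\D_{Q_T}[\hat P](\bfw)<\infty$. For every $\delta>0$ there is $\bfv\in Y$
with $\Vert\bfv-\bfw\Vert_3\leq\delta$ and $\E(\bfw,\bfv)\leq\delta$.
\end{lemma}
\begin{proof}
Since $a(0)\dd x$ is a finite Radon measure on $\Omega$, we can fix
$\bfb\in C_c^\infty(\Omega)^2$ with
$\Vert\bfb-\bfu_0\Vert_{a(0)}^2\leq\delta$. Below, $C$ does not depend on
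$h\in(0,1)$. Lemma \ref{lem:minimax} provides $\bfy_h\in Y$ with
\begin{align}\label{eq:yh}
    F(\bfy_h)+\frac1h\Vert\bfy_h-\bfw\Vert_3\leq\D_{Q_T}[\hat P](\bfw)+h,
\end{align}
and $F\geq0$ implies $\Vert\bfy_h-\bfw\Vert_3\leq Ch$. With
$\eta_h(t):=h^{-1}\exp(-t/h)$, define $\bfv_h\in Y$ by
\begin{align*}
    \bfv_h(t):=\exp(-t/h)\bfb+\int_0^t\eta_h(t-s)\bfy_h(s)\dd s.
\end{align*}
Then $\bfv_h(0)=\bfb$ and $\bfv_h=\bfy_h-h\partial_t\bfv_h$. The kernels
$\eta_h$ form an approximate identity on $(0,\infty)$, so $\bfv_h\to\bfw$ in
$L^3(Q_T)^2$. We estimate the terms of $\E(\bfw,\bfv_h)$.

The initial term is at most $\delta/2$. The term containing
$\B(\cdot;\bfv_h)-\bff$ tends to zero, since this field is bounded in
$L^{3/2}(Q_T)^2$. For the time term we have pointwise
\begin{align*}
    \partial_t\bfv_h\cdot(\bfv_h-\bfw)
    =\partial_t\bfv_h\cdot(\bfy_h-\bfw)-h|\partial_t\bfv_h|^2
    \leq\frac{|\bfy_h-\bfw|^2}{4h},
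\end{align*}
and so $\int_{Q_T}a\,\partial_t\bfv_h\cdot(\bfv_h-\bfw)\dd x\dd t\leq Ch$.
Finally, $D$ is sublinear and $\hat P=\rho P$ is non-increasing in time. Thus,
a.e.\ in $\Omega$,
\begin{align}\label{eq:jensen}
    \begin{split}
    \hat P(t)D(\varepsilon(\bfv_h(t)))\leq{}&
    \exp(-t/h)\hat P(t)D(\varepsilon(\bfb))\\
    &+\int_0^t\eta_h(t-s)\hat P(s)D(\varepsilon(\bfy_h(s)))\dd s.
    \end{split}
\end{align}
Integration over $Q_T$ and \eqref{eq:yh} give
$F(\bfv_h)\leq Ch+F(\bfy_h)\leq\D_{Q_T}[\hat P](\bfw)+Ch$. Altogether
$\limsup_{h\to0}\E(\bfw,\bfv_h)\leq\delta/2$, and $\bfv=\bfv_h$ has the
required properties for small $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
Let $\bar\bfu_k\rightharpoonup\bfu$ along a subsequence, and let $\tilde\bfu$
be any weak solution. The midpoint $\bfw:=(\bfu+\tilde\bfu)/2$ has
$\D_{Q_T}[\hat P](\bfw)<\infty$ by convexity and \eqref{eq:compare}. Given
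$\delta>0$, take $\bfv$ from Lemma \ref{lem:test}. By \eqref{eq:key},
$\E(\tilde\bfu,\bfv)\geq0$ and concavity,
\begin{align*}
    \gamma\limsup_{k\to0}\Vert\bar\bfu_k-\bfv\Vert_3^3
    \leq\E(\bfu,\bfv)+\E(\tilde\bfu,\bfv)\leq2\E(\bfw,\bfv)\leq2\delta.
\end{align*}
Hence
$\limsup_k\Vert\bar\bfu_k-\bfw\Vert_3\leq\delta+(2\delta/\gamma)^{1/3}$. As
$\delta$ is arbitrary, the subsequence converges strongly to $\bfw$. It
follows that $\bfu=\bfw$, that is, $\tilde\bfu=\bfu$. Every subsequence of the
bounded sequence $(\bar\bfu_k)_k$ has a further subsequence to which this
argument applies, so the whole sequence converges strongly.
\end{proof}

\subsection{Time-dependent ice strength}
The hypothesis of part (b) entered only in \eqref{eq:jensen}, and there it can
be weakened.

\begin{corollary}\label{cor}
The conclusions of Theorem \ref{th:main}(b) hold whenever
\begin{align}\label{eq:kappa}
    P(t)\leq\kappa(t-s)P(s)\quad\text{in }\Omega,\qquad0\leq s\leq t\leq T,
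\end{align}
for a non-decreasing $\kappa:[0,T]\to[1,\infty)$ with $\kappa(0+)=1$. In
particular, they hold for every $P\in C(\overline{Q_T})$ with $\min P>0$.
\end{corollary}
\begin{proof}
Inequality \eqref{eq:jensen} remains true with $\kappa\eta_h$ in place of
$\eta_h$. Hence $F(\bfv_h)\leq Ch+c_hF(\bfy_h)$, where
$c_h:=\int_0^T\kappa\eta_h\dd t\to1$. By \eqref{eq:yh} we still have
$\limsup_{h\to0}F(\bfv_h)\leq\D_{Q_T}[\hat P](\bfw)$, and the rest of the
proof is unchanged. If $\min P>0$, take $\kappa:=1+\omega_P/\min P$, where
$\omega_P$ is the modulus of continuity of $P$.
\end{proof}

\section{Open problems}
Uniqueness for an arbitrary continuous strength $P\geq0$ is asked for in
\cite{S26}, and Corollary \ref{cor} answers this question only in part.
Condition \eqref{eq:kappa} lets the strength decay to zero, but it does not
let it become positive again. Since \eqref{eq:key} holds for every such $P$,
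it would be enough to prove the conclusion of Lemma \ref{lem:test} in that
generality. We do not know whether it is true there. The coupling with the
transport equations for ice thickness and concentration is not addressed here.

\end{document}
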